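# Measuring Low-Rank States of an Angular Momentum with a Spin-Independent Number of Axes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Stern-Gerlach measurements along four fixed axes distinguish all pure states of an angular momentum $F$, however large $F$ may be. More generally, $4r$ explicit axes distinguish all states of rank at most $r$, in place of the $4F+1$ axes of the standard protocol. This number is optimal for pure states with $F\ge1$, and for any rank when $2F+1\ge12r$. Almost every state of rank $r\le 2F$ is determined by $2r+1$ axes, and by no fewer. Finally, $8r-2$ axes single out every state of rank at most $r$ among all density matrices, so that a convex least-squares fit recovers it without any assumption about the rank.

---

How many observables must be measured before a quantum state is fixed by their statistics? The question goes back to Pauli [1], and its answer depends on which observables are available. For a spin $F$ the natural ones are its projections along different axes. Newton and Young found that $4F+1$ axes are necessary and sufficient for an arbitrary density matrix [2]. Klose, Smith, and Jessen turned this into a flexible protocol and demonstrated it on cesium atoms with 17 axes [3], and later work optimized the directions [4]. Many states of interest, however, have small rank $r$, which can greatly reduce the data required [5,6]. If *arbitrary* orthonormal bases can be measured, four distinguish all pure states [7,8], three do not in any dimension above two [9,10], and at most $4r$ generic bases are needed for rank $r$ [11]. Five bases determine every pure state among all states [12], and $4r+1$ bases have been constructed that do so for rank $r$ outside an exceptional set [13]. These results do not apply to a Stern-Gerlach apparatus, which offers only a two-parameter family of bases. In that setting Amiet and Weigert treated *generic* pure states with three axes [14], and Carmeli *et al.* showed that four axes distinguish all pure states for $F=1$ [9]. To our knowledge, no number of axes independent of $F$ was known to work for all pure states. There was reason to doubt that one exists, because for the harmonic oscillator, the large-$F$ analog, no finite set of quadratures suffices [15].

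In this letter we show that the number of axes is governed by the rank alone. Our main sequence of directions lies on a cone and is the same for all $F$ and $r$:

$$
\hat n_k:\qquad \theta_k=60^\circ,\qquad \phi_k=k\ \text{radians},\qquad k=1,2,\dots \tag{1}
$$

It can be realized with one fixed apparatus and equal steps of Larmor precession. We prove three statements.

**(A)** *The first $\min(4r,4F+1)$ axes of Eq. (1) distinguish any two states of rank at most $r$, and so does almost every set of that many axes. No smaller set does so if $r=1$ or if $2F+1\ge12r$.*

**(B)** *Let $r\le2F$. Any given state of rank at most $r$ is distinguished from all other such states by the first $2r$ axes of Eq. (1) together with almost any further axis. With only $2r$ axes, however chosen, almost every state of rank $r$ has the same data as another state of rank $r$.*

**(C)** *There are $8r-2$ axes, lying on two cones, whose data distinguish every state of rank at most $r$ from every other density matrix of any rank.*

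The first statement shows that restricting the measurements to spin projections costs no additional settings for pure states. The second joins the three axes of Ref. [14] at $r=1$ to the $4F+1$ axes of Ref. [2] at $r=2F$. The idea behind all three is to continue the precession angle to imaginary values. In the limit, the measurement equations decouple into conditions on single diagonals of a matrix, from which its rank can be bounded.

We set $\hbar=1$ and $D=2F+1$. A measurement along $(\theta,\phi)$ yields the populations $\pi_m=\langle m|R^\dagger\varrho R|m\rangle$, where $R=e^{-i\phi F_z}e^{-i\theta F_y}$. The populations for $N$ axes form a vector $\mathbf M\varrho$, and we extend $\mathbf M$ linearly to all complex $D\times D$ matrices. We call $X$ *invisible* if $\mathbf MX=0$. Two states have the same data exactly when their difference is invisible.

We use the following standard properties of the tensor operators $T_{\ell q}$, with $0\le\ell\le2F$ and $|q|\le\ell$ [16]. They form an operator basis, their matrix elements are algebraic numbers, and $T_{\ell q}$ changes $m$ by $q$. Those with $\ell\le L$ span the polynomials of degree at most $L$ in the spin components. If $X$ has multipoles $x_{\ell q}=\mathrm{Tr}(XT_{\ell q})$, its multipoles in the rotated frame are

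$$
\mathrm{Tr}(R^\dagger XR\,T_{\ell p})=\sum_{q=-\ell}^{\ell}x_{\ell q}\,e^{-iq\phi}\,d^{\ell}_{qp}(\theta), \tag{2}
$$

where $d^\ell$ is the Wigner matrix. The $p$th diagonal of $R^\dagger XR$, meaning its entries $(m,m+p)$, carries the same information as the numbers (2) for $\ell\ge|p|$. The populations are the case $p=0$. Each axis thus supplies one number for each $\ell$, and $N$ axes supply at most

$$
K(N)=\sum_{\ell=0}^{2F}\min(N,2\ell+1) \tag{3}
$$

independent linear functions of $X$, including its trace.

Our first tool is a rank criterion for positive integers $s$:

$$
X\ne0,\quad x_{\ell q}=0\ \text{ whenever }|q|>\ell-s
\qquad\Longrightarrow\qquad \operatorname{rank}X>s. \tag{4}
$$

To prove it, take $q\ge0$ and $0\le j<s$. The operator $F_\pm^qF_z^j$ has degree $q+j$ and changes $m$ by $\pm q$, so it is a combination of the $T_{\ell,\pm q}$ with $\ell<q+s$. The hypothesis then gives

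$$
0=\mathrm{Tr}(XF_\pm^qF_z^j)=\sum_m X_{m,m\pm q}\,\langle m\pm q|F_\pm^q|m\rangle\,m^j .
$$

The sum runs along one diagonal, and none of the ladder matrix elements in it vanishes. Since Vandermonde matrices are invertible, a diagonal with at most $s$ nonzero entries must be zero. Now let $p$ be the largest integer for which the $p$th diagonal is nonzero, and pick nonzero entries on it in rows $m_0<\dots<m_s$. The submatrix with rows $m_i$ and columns $m_j+p$ is triangular with nonzero diagonal, which proves (4). Bounding a rank diagonal by diagonal in this way is a device of Cubitt, Montanaro, and Winter [17], and it was applied to unrestricted measurements in Ref. [6].

Our second tool is elimination theory [18], which was used for phase retrieval in Ref. [19]. Consider polynomial equations in some parameters and a complex vector $w$, each homogeneous in $w$. The parameter values that admit a solution $w\neq0$ are the common zeros of a set of polynomials, whose coefficients lie in the same field as the original ones. For a single parameter $t$ this has the following consequence.

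*If the coefficients are algebraic and there is no solution $w\ne0$ at $t=0$, then there is none at any transcendental $t$.*

Indeed, one of the eliminating polynomials is nonzero at $t=0$, so all its roots are algebraic. We will apply this with $t=e^{-i/2}$, which is transcendental by Lindemann's theorem.

We now establish the central fact:

$$
\textit{For the first } 2s \textit{ axes of Eq. (1), every invisible } X\ne0 \textit{ has rank greater than } s. \tag{5}
$$

First we check that no multipole is lost on the cone. In terms of derivatives of Legendre polynomials,

$$
d^\ell_{q0}(\theta)=c_{\ell q}\,\sin^{|q|}\!\theta\;P_\ell^{(|q|)}(\cos\theta), \tag{6}
$$

with nonzero algebraic constants $c_{\ell q}$. For $a=\ell-|q|$ the explicit series for $P_\ell$ gives

$$
a!\,P_\ell^{(|q|)}(u)=\sum_{0\le j\le a/2}(-1)^j(2\ell-2j-1)!!\,(2j-1)!!\binom{a}{2j}u^{a-2j}.
$$

The coefficients are integers and the leading one is odd, so $u=1/2$ is not a root. Every $d^\ell_{q0}(60^\circ)$ is therefore a nonzero algebraic number.

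A rotation about $\hat z$ preserves rank, so we may shift the $2s$ azimuths to $\pm\frac12,\pm\frac32,\dots,\pm(s-\frac12)$. By Eq. (2), $X$ is invisible exactly when each Laurent polynomial

$$
f_\ell(z)=\sum_{q=-\ell}^{\ell}x_{\ell q}\,d^\ell_{q0}(60^\circ)\,z^q
$$

vanishes at the $2s$ distinct points $z=t^{\pm1},t^{\pm3},\dots,t^{\pm(2s-1)}$, where $t=e^{-i/2}$. Dividing out these zeros, we find

$$
f_\ell(z)=\Bigg[\prod_{j=1}^{s}\big(1-t^{2j-1}z\big)\big(1-t^{2j-1}z^{-1}\big)\Bigg]\sum_{|q|\le\ell-s}w_{\ell q}z^q , \tag{7}
$$

where the sum is empty for $\ell<s$. Now regard $t$ as a variable. Comparing coefficients in Eq. (7) defines a matrix $X(t,w)$ that is linear in $w$ and polynomial in $t$, with algebraic coefficients. The condition $\operatorname{rank}X(t,w)\le s$ is the vanishing of all minors of order $s+1$, and these are homogeneous in $w$.

At $t=0$ the bracket in Eq. (7) equals one. For $w\neq0$ the matrix $X(0,w)$ is then nonzero and satisfies the hypothesis of (4), so its rank exceeds $s$. By elimination the same holds at $t=e^{-i/2}$, which proves (5).

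The difference of two states of rank at most $r$ has rank at most $2r$. Hence (5) with $s=2r$ shows that $4r$ axes suffice. The first $4F+1$ axes suffice for all states, because a nonzero $f_\ell$ has at most $2\ell\le4F$ zeros with $z\ne 0$.

The particular angles in Eq. (1) are not essential. For arbitrary axes, invisibility means that $\mathrm{Tr}[X(\hat n_k\cdot\mathbf F)^j]=0$ for all $k$ and $0\le j\le2F$. Adjoin the minors of order $2r+1$ and eliminate $X$. This gives a polynomial in the components of the axes that vanishes whenever there is a nonzero invisible matrix of rank at most $2r$, but does not vanish for the axes (1). Its zeros form a closed set of measure zero in the product of spheres. This completes the sufficiency part of (A).

For necessity, the case $r=1$ follows from the results for arbitrary bases: two never distinguish all pure states, and three do not for $D\ge3$ [9,10]. For general $r$ we combine Eq. (3) with the topological method of Refs. [6,20]. Let $D>2r$, and suppose that $4r-1$ axes distinguish all states of rank at most $r$. The states $\Pi/r$, with $\Pi$ a projector of rank $r$, form a complex Grassmannian on which $\mathbf M$ is injective. A nonzero tangent vector at $\Pi/r$ is Hermitian and block off-diagonal with respect to $\Pi$, so its nonzero eigenvalues form at most $r$ pairs $\pm\lambda$. It is thus a multiple of a difference of two states of rank at most $r$, and cannot be invisible. The data therefore embed the Grassmannian smoothly in a real space of dimension

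$$
K(4r-1)-1=4r(D-r)-(D-2r+1).
$$

Sugawara proved that this Grassmannian does not embed in dimension $4r(D-r)-2B$ [21], where

$$
B=\sum_{j=0}^{r-1}\big[b(D-r+j)-b(j)\big]
$$

and $b(j)$ is the number of ones in the binary expansion of $j$. Hence $4r$ axes are necessary whenever

$$
2B\le D-2r+1. \tag{8}
$$

To bound $B$, choose an integer $\kappa$ with $\gamma=2^\kappa/r\in[1,2)$. The binary digit of weight $2^i$ is periodic with $2^i$ ones per period, so its totals over two runs of $r$ consecutive integers differ by at most $2^i$. The lowest $\kappa$ digits thus contribute less than $2^\kappa$ to $B$. The remaining digits of an integer below $D$ form a number $u<D/2^\kappa$, and $b(u)\le\log_2(1+u)$. Therefore

$$
B<r\big[\gamma-\log_2\gamma+\log_2(\gamma+D/r)\big]\le r\big[1+\log_2(2+D/r)\big].
$$

Since $2+2\log_2(2+x)\le x-2$ for $x\ge12$, condition (8) holds for $D\ge12r$. This proves (A).

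About half the axes can be saved if exceptional states are tolerated. Fix a state $\varrho$ of rank at most $r$, and measure along the first $2r$ axes of Eq. (1). The complex matrices $Y$ with $\operatorname{rank}Y\le r$ and $\mathbf MY=\mathbf M\varrho$ form an affine algebraic set. If it were unbounded, the matrices $Y/\|Y\|$ would accumulate at a nonzero invisible matrix of rank at most $r$, contrary to (5) with $s=r$. A bounded complex affine algebraic set is finite, so $\varrho$ has only finitely many competitors $\sigma$. For each of them, some multipole of $\sigma-\varrho$ is nonzero. Equation (2) with $p=0$ is then a nonzero spherical harmonic, which vanishes only for a null set of directions. Almost any further axis therefore excludes all competitors. By Fubini's theorem, almost any fixed choice of that axis works for almost every state of rank $r$.

For the converse in (B) we use a parity argument. Related bounds for pure states appear in Ref. [22]. The states of rank exactly $r$ form a connected real-analytic manifold $S$ of dimension $h=2rD-r^2-1$. By Eq. (3) we also have $K(2r)-1=h$, so the data from any $2r$ axes amount to a bounded analytic map $\Phi:S\to\mathbb R^h$. If its Jacobian determinant vanishes identically, the constant-rank theorem places almost every state on a curve of states with equal data. Otherwise the determinant is nonzero almost everywhere, and null sets have null preimages.

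In the latter case, let $Z\subset\mathbb R^h$ be the compact set of data from states of rank below $r$. These states form finitely many manifolds of dimension at most $h-2(D-r)-1\le h-3$. Hence $Z$ is a null set with connected complement. Over that complement $\Phi$ is proper, because the states of rank at most $r$ form a compact set. The number of preimages of a regular value outside $Z$ is then constant modulo two, and it is even because $\Phi$ is bounded. By Sard's theorem almost every state maps to such a value, and so has a partner with the same data. This proves (B).

So far the rank has been assumed known. To remove this assumption, note that $\sigma-\varrho$ has at most $r$ negative eigenvalues if $\varrho$ has rank at most $r$ and $\sigma$ is any state. As in Refs. [13,23], it is therefore enough to find axes with the following property:

$$
\textit{Every invisible Hermitian } X\neq0 \textit{ has more than } r \textit{ negative eigenvalues.} \tag{9}
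$$

Signs of eigenvalues are not controlled by continuation to complex angles, so we will convert (9) into a statement about rank. Let $R_\pm$ be the two frames with $\theta=\pi/2$ and $\phi=\pm\frac12$. In each frame take $4r-1$ axes with polar angle $\epsilon$ and azimuths $2\pi k/(4r-1)$. We claim that these $8r-2$ axes satisfy (9) for all sufficiently small $\epsilon>0$. Closely spaced axes were used earlier by Weigert [24], and bands of matrix elements by Baldwin *et al.* [13]. One band always leaves exceptional states when $D$ is large, but we will see that two suitably placed bands leave none.

We first need a two-frame counterpart of (5). Let $\Lambda=\{1-r,\dots,r\}$. Then

$$
\textit{if } Y\ne0 \textit{ has vanishing diagonals } p\in\Lambda \textit{ in both frames, } \operatorname{rank}Y>2r. \tag{10}
$$

By Eq. (2), the hypothesis says that the multipoles of $Y$ obey

$$
\sum_q y_{\ell q}\,t^{\pm q}\,d^\ell_{qp}(\pi/2)=0,\qquad p\in\Lambda,\quad |p|\le\ell, \tag{11}
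$$

with $t=e^{-i/2}$. For each $\ell$ and each sign there are $g=\min(2r,2\ell+1)$ equations.

The $g\times g$ block of $d^\ell_{qp}(\pi/2)$ formed from these $p$ and the $g$ highest $q$ is invertible. To see this, write $d^\ell_{qp}(\pi/2)=\langle q|p_x\rangle$, where $|p_x\rangle$ are the eigenstates of $J_x$ for spin $\ell$. If $\sum_pa_p|p_x\rangle$ is orthogonal to the $g$ highest states $|q\rangle$, it is orthogonal to $J_x^j|\ell\rangle$ for $0\le j<g$. Hence $\sum_pa_p\langle\ell|p_x\rangle p^j=0$ for these $j$. Since $|\langle\ell|p_x\rangle|^2=4^{-\ell}\binom{2\ell}{\ell+p}\neq0$, this Vandermonde system forces all $a_p=0$. The same argument applies to the $g$ lowest $q$.

We can thus solve the upper-sign equations (11) for the $g$ lowest components, and the lower-sign equations for the $g$ highest. Each resulting equation has the form

$$
y_{\ell q}=\sum_{q'}C^{\ell,\pm}_{qq'}\,t^{|q'-q|}\,y_{\ell q'},
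$$

where the coefficients $C$ are algebraic and $q'$ runs outside the block being solved for. All powers of $t$ here are positive. At $t=0$ the equations therefore state that $y_{\ell q}=0$ for $|q|>\ell-2r$, and by (4) they have no nonzero solution of rank at most $2r$. Elimination carries this conclusion to $t=e^{-i/2}$ and proves (10).

Now suppose that (9) fails along a sequence $\epsilon\to0$. For each such $\epsilon$ choose an invisible Hermitian matrix of unit norm with at most $r$ negative eigenvalues, and let $x^\pm_{\ell q}$ be its multipoles in the two frames. A discrete Fourier transform over the azimuths of either cone gives

$$
\sum_{q\,\equiv\,p\ (\mathrm{mod}\ 4r-1)}x^\pm_{\ell q}\,d^\ell_{q0}(\epsilon)=0,\qquad |p|\le\min(\ell,2r-1).
$$

Every $q\ne p$ in this sum has $|q|\ge2r>|p|$. By Eq. (6) and $P_\ell^{(|q|)}(1)>0$, the ratio $d^\ell_{q0}(\epsilon)/\epsilon^{|q|}$ has a nonzero limit, so $x^\pm_{\ell p}=O(\epsilon)$. A subsequence therefore converges to a Hermitian $X\ne0$ that has at most $r$ negative eigenvalues and whose diagonals $|p|\le2r-1$ vanish in both frames. By (10), $\operatorname{rank}X>2r$, so we may choose a subspace $W$ of dimension $2r$ in the range of $X$.

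In either frame, let $\Pi_I$ project onto an interval $I$ of at most $2r$ consecutive sublevels, so that $\Pi_IX\Pi_I=0$. Split $X=X_+-X_-$ into its positive and negative parts. If $v$ is supported on $I$ and $X_-v=0$, then $\langle v|X_+|v\rangle=0$, and hence $Xv=0$. The requirement $X_-v=0$ amounts to at most $r$ linear conditions. Thus $X\Pi_I$ and its adjoint $\Pi_IX$ have rank at most $r$, and

$$
\dim\Pi_IW\le r. \tag{12}
$$

Consider now all complex matrices $Y$ with range in $W$. They form a space of dimension $2rD$. In a given frame, the diagonals $p\in\Lambda$ of $Y$ vanish exactly when each column $Y|m'\rangle$ is annihilated by $\Pi_I$ with $I=\{m:m'-m\in\Lambda\}$. By Eq. (12) this imposes at most $r$ conditions per column. Each frame therefore leaves a solution space of dimension at least $rD$. Because $0\in\Lambda$, both solution spaces lie in the traceless subspace, which has dimension $2rD-1$ since the projector onto $W$ is not traceless. They must then share a matrix $Y\ne0$. Its rank is at most $\dim W=2r$, which contradicts (10). This proves (9), and with it (C).

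Measured populations contain errors, so the data are $\mathbf M\varrho+\eta$ for some error vector $\eta$. Stability follows from uniqueness by the compactness argument familiar from Refs. [11–13]. We use the Euclidean norm for data and the Hilbert-Schmidt norm for matrices. If $\sigma$ is a least-squares fit over a closed set of states containing $\varrho$, its residual is at most $\|\eta\|$, and so $\|\mathbf M(\sigma-\varrho)\|\le2\|\eta\|$. For the axes constructed in (A), $\|\mathbf MX\|$ has a minimum $c>0$ over matrices of unit norm and rank at most $2r$. A fit restricted to rank at most $r$ therefore obeys $\|\sigma-\varrho\|\le2\|\eta\|/c$.

For the axes of (C) the fit may run over all density matrices. This is the positivity-constrained fit of Ref. [3], and it is a convex problem in $\sigma$. For $r\le2F$ let $\delta(X)=\max\{0,-\lambda_{r+1}(X)\}$, where $\lambda_{r+1}$ is the $(r+1)$th smallest eigenvalue. By (9), the continuous function $\|\mathbf MX\|+\delta(X)$ has a minimum $c'>0$ over Hermitian matrices of unit norm. Let $\varrho$ be *any* state, and let $\mu$ be its $(r+1)$th largest eigenvalue. Since $\sigma-\varrho\ge-\varrho$, we have $\delta(\sigma-\varrho)\le\mu$, and hence

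$$
\|\sigma-\varrho\|\le\frac{2\|\eta\|+\mu}{c'}. \tag{13}
$$

The same argument applied to $\varrho-\sigma$ shows that $\mu$ may instead be taken from the spectrum of $\sigma$. Given a bound on the noise, a fit that comes out nearly of rank $r$ thus certifies its own accuracy.

As an example, take the cesium ground state $F=4$, for which Ref. [3] used 17 axes. Four axes distinguish all of its pure states, and six identify a pure state with no prior assumption of purity. Eight axes distinguish all states of rank at most two, and seven cannot, since $B=3$ satisfies Eq. (8).

The saving has an unavoidable price at very large spin. The directions $\hat u$ with $|\hat u\cdot\hat n|<\xi$ cover a fraction $\xi$ of the sphere. For any $N$ axes there is thus a direction with $|\hat u\cdot\hat n_k|\ge1/N$ for all $k$. Consider the orthogonal states $(|m_u=F\rangle\pm|m_u=-F\rangle)/\sqrt2$. Along an axis at angle $\vartheta$ to $\hat u$, their populations differ by at most $2\binom{2F}{F+m}(\tfrac12\sin\vartheta)^{2F}$. For each of the $N$ axes this gives

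$$
\sum_m|\Delta\pi_m|\le2\sin^{2F}\vartheta\le2e^{-F/N^2}.
$$

Both $c$ and $c'$ are therefore at most $\sqrt{2N}\,e^{-F/N^2}$, whichever axes are used. Keeping the worst-case noise amplification polynomial in $F$ requires at least of order $\sqrt{F/\log F}$ axes.

In summary, the number of Stern-Gerlach axes needed to determine a low-rank state does not grow with the angular momentum. For rank $r$, exactly $2r+1$ axes are needed for almost all states, $4r$ suffice for all states, and $8r-2$ suffice when the rank is not assumed. We have not decided whether $\min(4r,4F+1)$ is always optimal when $r\ge2$ and $2F+1<12r$, and we do not claim that $8r-2$ is optimal. Our proofs also give no numerical values for the cone angle $\epsilon$ or the constants $c$ and $c'$. Since almost every set of $4r$ axes is admissible in (A), the directions remain free to be optimized for the noise in a given experiment.

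---

[1] W. Pauli, in *Handbuch der Physik*, Vol. 24, edited by H. Geiger and K. Scheel (Springer, Berlin, 1933).

[2] R. G. Newton and B.-L. Young, Ann. Phys. (N.Y.) **49**, 393 (1968).

[3] G. Klose, G. Smith, and P. S. Jessen, Phys. Rev. Lett. **86**, 4721 (2001).

[4] S. N. Filippov and V. I. Man'ko, arXiv:1001.4813; M. A. Perlin, D. Barberena, and A. M. Rey, arXiv:2012.06464.

[5] D. Gross, Y.-K. Liu, S. T. Flammia, S. Becker, and J. Eisert, Phys. Rev. Lett. **105**, 150401 (2010).

[6] T. Heinosaari, L. Mazzarella, and M. M. Wolf, Commun. Math. Phys. **318**, 355 (2013).

[7] D. Mondragon and V. Voroninski, arXiv:1306.1214.

[8] P. Jaming, Appl. Comput. Harmon. Anal. **37**, 413 (2014). That construction also uses a phase rotation incommensurate with $\pi$.

[9] C. Carmeli, T. Heinosaari, J. Schultz, and A. Toigo, Eur. Phys. J. D **69**, 179 (2015).

[10] M. Huang and J. Kim, arXiv:2607.27719.

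[11] M. Kech and M. M. Wolf, arXiv:1507.00903.

[12] C. Carmeli, T. Heinosaari, M. Kech, J. Schultz, and A. Toigo, Europhys. Lett. **115**, 30001 (2016).

[13] C. H. Baldwin, I. H. Deutsch, and A. Kalev, Phys. Rev. A **93**, 052105 (2016).

[14] J.-P. Amiet and S. Weigert, arXiv:quant-ph/9809018.

[15] X. Fang and S. Hou, arXiv:2612.01046.

[16] D. A. Varshalovich, A. N. Moskalev, and V. K. Khersonskii, *Quantum Theory of Angular Momentum* (World Scientific, Singapore, 1988).

[17] T. Cubitt, A. Montanaro, and A. Winter, J. Math. Phys. **49**, 022107 (2008).

[18] D. Cox, J. Little, and D. O'Shea, *Ideals, Varieties, and Algorithms* (Springer, New York), Chap. 8, Sec. 5.

[19] A. Conca, D. Edidin, M. Hering, and C. Vinzant, Appl. Comput. Harmon. Anal. **38**, 346 (2015).

[20] M. Kech, P. Vrana, and M. M. Wolf, arXiv:1503.00506.

[21] T. Sugawara, Proc. Japan Acad. Ser. A **55**, 59 (1979), Main Theorem (a).

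[22] S. T. Flammia, A. Silberfarb, and C. M. Caves, Found. Phys. **35**, 1985 (2005); J. Finkelstein, Phys. Rev. A **70**, 052107 (2004).

[23] J. Chen, H. Dawkins, Z. Ji, N. Johnston, D. Kribs, F. Shultz, and B. Zeng, Phys. Rev. A **88**, 012109 (2013).

[24] S. Weigert, Phys. Rev. A **45**, 7688 (1992).
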